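# Logarithmic Spirals and a Two-Term Weyl Law for the Semiclassical Spectrum of the Baker Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gutzwiller traces of the baker map are generated by a nonunitary transfer operator, the continuum limit of a family of Ising transfer matrices. Computations have shown that about $N=1/(2\pi\hbar)$ of its eigenvalues lie near the unit circle and that others spiral inwards. We determine this inner spectrum asymptotically. We prove that it accumulates on the two logarithmic spirals $\pm i\,2^{-y}e^{i\pi y}$, $y>0$, one for each parity, with $\frac12\log_2N$ eigenvalues per unit of $y$ on each. The number of eigenvalues of modulus greater than $2^{-y}$ is $N+y\log_2N+o(\log N)$. The two parities contribute unequally to the logarithmic term. For odd parity we also obtain an exact count, valid for every even $N$.

## I. Introduction

The quantum baker map [1,2] is one of the few chaotic systems for which every term of Gutzwiller's trace formula is known in closed form. One can therefore ask which spectrum the periodic-orbit sum defines when all periods are kept.

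Dittes, Doron and Smilansky [3] wrote the sum as the trace of a power of an operator $W$. Tanner [4] diagonalized $W$ numerically. In each parity class he found roughly $N/2$ eigenvalues near the unit circle, with the others spiraling towards the origin. Carlo, Vallejos and Abreu [5] expressed the same traces through finite transfer matrices, represented these as qubit circuits with one nonunitary gate, and recovered $W$ as their continuum limit. They too observed about $N$ almost unitary eigenvalues and a spiral of "transitional" ones.

As far as we know, these descriptions have remained numerical, with no formula for the shape of the spiral or its population. The nearest theorems concern smooth systems. They give Weyl upper bounds for twisted expanding maps [6] and a Weyl law for prequantum Anosov maps [7]. The spirals, however, come from the corners of the baker's phase space. Corners also cause the $\log\hbar$ terms in the exact quantum traces [8,9] and the logarithmic term in time–frequency limiting [10].

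Here we find the spirals, their density and the resulting two-term Weyl law. We borrow four standard tools: corner asymptotics in the style of Kondrat'ev [11], Faber polynomials and the Grunsky equality for slit maps [12], Grushin problems [13], and inertia theorems [14].

Section II recalls the transfer operator and Sec. III states the results. Section IV solves a limit problem, and Sec. V shows that it governs large $N$. The spirals are derived in Sec. VI and the absolute counts in Sec. VII. Section VIII concludes.

## II. Baker map: Transfer operator

Throughout, $N$ is even and $e_N(x)=e^{i\pi Nx}$. The operator of Ref. [3] is $W=T/\sqrt2$, where

$$
Tf(x)=f\Big(\frac x2\Big)+e_N(x)\,f\Big(\frac{1+x}2\Big). \tag{1}
$$

It is of trace class on the square-integrable holomorphic functions in $|x-\frac12|<2$. Its traces are the Gutzwiller sums

$$
\operatorname{tr}W^L=\frac{2^{L/2}}{2^L-1}\sum_\epsilon\exp\Big(2\pi iN\sum_{j=0}^{L-1}\epsilon_jq_j\Big),
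$$

where $\epsilon$ runs over the $L$-periodic binary sequences and $q_j=0.\epsilon_j\epsilon_{j+1}\ldots$

The involution $Rf(x)=e_N(x)^2f(1-x)$ commutes with $T$. We write $W_\eta$ for the restriction of $W$ to $Rf=\eta f$, with $\eta=\pm1$. (Ref. [4] labels the two classes the other way round.) Eigenvalues are counted with algebraic multiplicity.

In the region $|\lambda|>2^{-1/2}$, the eigenvalues of the transfer matrices of Ref. [5] converge to those of $W$ as the number of qubits grows at fixed $N$. To see this, give the binary shift the metric $\theta^j$ with $\frac12<\theta<1$. For a Lipschitz weight of modulus $2^{-1/2}$, the spectrum of the Ruelle operator outside radius $\sqrt2\,\theta$ is discrete and consists of the inverse poles of the zeta function [15]. The matrices correspond to locally constant weights converging in Lipschitz norm to $2^{-1/2}e^{2\pi iN\epsilon_0q_0}$. The zeta function of this weight is $\det(1-uW/2)/\det(1-uW)$. Its numerator has no zeros in $|u|<\sqrt2$, because $W$ has spectral radius at most $\sqrt2$.

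## III. Spectral properties

Define the spirals

$$
\lambda_\eta(y)=i\eta\,2^{-y}e^{i\pi y},\qquad y>0 .
$$

**Theorem 1.** A compact subset of $0<|\lambda|<1$ that misses the spiral $\lambda_\eta$ contains a number of eigenvalues of $W_\eta$ that is bounded in $N$. For every continuous $\phi$ with compact support in $0<|\lambda|<1$,

$$
\lim_{N\to\infty}\frac1{\log_2N}\sum_{\lambda\in\operatorname{spec}W_\eta}\phi(\lambda)=\frac12\int_0^\infty\phi(\lambda_\eta(y))\,dy .
$$

**Theorem 2.** For fixed $y>0$, the number of eigenvalues of $W_\eta$ with $|\lambda|>2^{-y}$ is

$$
\frac N2+\Big(\frac y2+\frac\eta4\Big)\log_2N+o(\log N).
$$

For $W$ it is therefore $N+y\log_2N+o(\log N)$.

**Theorem 3.** For every even $N\ge2$, $W_-$ has exactly $N/2-1$ eigenvalues with $|\lambda|>2^{-1/2}$. Its only eigenvalue on the circle $|\lambda|=2^{-1/2}$ is $2^{-1/2}$, with multiplicity two.

For the proofs, fix $\eta$ and put

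$$
\kappa=\sqrt2\,\lambda,\qquad \ell=\ln2,\qquad \Pi=i\pi-\ell,\qquad \omega=\frac{2\pi i}\Pi,\qquad \eta_+=\frac{1+\eta}2 .
$$

Note that $1<\operatorname{Re}\omega<2$. A *corner exponent* is a solution $z$ of $\kappa=-\eta e^{\Pi z}$. The solutions differ by integer multiples of $\omega$. Set

$$
\sigma=z-\frac{i\pi}\ell(z+\eta_+),\qquad \sigma_m=\sigma+\frac{2\pi im}\ell,\qquad a=\operatorname{Re}\sigma=\operatorname{Re}z+\frac\pi\ell\operatorname{Im}z. \tag{2}
$$

Then $\kappa=2^{-\sigma_m}$, and $|\lambda|<1$ means $a>-\frac12$. The spiral is the set where some corner exponent is real, with $y=z+\frac12$.

The mechanism is as follows. Between the scales $1/N$ and $1$, an eigenfunction is built from the powers $x^{\sigma_m}$ near $x=0$ and from the powers $(x-\frac12)^z$ near $x=\frac12$. The two kinds can resonate when they grow at the same rate. By (2), this requires $z$ to be real.

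We write $k=\lfloor\log_2N\rfloor$ and $n=2^k$. It suffices to prove Theorems 1 and 2 along sequences for which $N/n$ tends to some $\nu\in[1,2]$, and we fix such a sequence. We also use $\langle t\rangle=1+|t|$ and the sector

$$
\mathcal S=\{t:\ \pi/4\le\arg t\le3\pi/4\}.
$$

Constants implied by $\lesssim$ and $O(\cdot)$ do not depend on $N$.

## IV. The limit problem

### A. Functions on the scale 1

Let $z$ belong to the convex domain

$$
\mathcal Z=\{z:\ a>-\tfrac12,\ \ 2\operatorname{Re}z>a-\tfrac12\}.
$$

Let $\Lambda(z)$ be the space of functions $F$ holomorphic in $0<\arg x<\pi/2$ that continue across $(\frac12,1)$ and satisfy

$$
F(x/2)=\kappa F(x),\qquad F(\tfrac32-x)=-\eta F(x),\qquad F(\tfrac12+t)=O(|t|^{\operatorname{Re}z}). \tag{3}
$$

The last condition refers to $t\to0$ with $|\arg t|\le3\pi/4$. By the first, $F=\sum_mb_mx^{\sigma_m}$.

This space can be described explicitly. The variable $u=x^{2\pi i/\ell}$ identifies $\{\arg x>0\}/(x\sim2x)$ with the punctured unit disc. Fill the puncture and glue the boundary circle to itself by $x\sim\frac32-x$ on $[\frac12,1]$. The result is a sphere, with local coordinates $(x-\frac34)^2$ at $\frac34$ and $(x-\frac12)^\omega$ at the corner $\frac12\sim1$. Let $w$ be the global coordinate that takes the values $0,1,\infty$ at the corner, at $\frac34$ and at $u=0$. Put

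$$
Y=\sqrt{1-w},\qquad \Xi=\frac{wY}{dw/dx},\qquad F_*=\Xi^zY^{\eta_+}.
$$

The function $Y$ is odd about $\frac34$, while $\Xi$ is even and has no zeros. Near the corner, $\Xi/(x-\frac12)$ is a nonvanishing holomorphic function of $w$. In the disc, $u^{1/2}\Xi/x$ and $u^{1/2}Y$ are nonvanishing holomorphic functions of $u$.

Hence $F_*$ satisfies (3), and $F_*/x^\sigma$ is holomorphic and nonzero in $|u|<1$. It follows that $\Lambda(z)$ consists of the products $F_*\,\phi(w)$ with $\phi$ holomorphic inside the image of the circle $|u|=e^{-\pi^2/\ell}$.

For $j\ge0$, let $\phi_j$ be the polynomial part at $w=\infty$ of $x^{\sigma_{-j}}/F_*$. Then

$$
F_j=F_*\phi_j(w)=x^{\sigma_{-j}}+\sum_{m\ge1}C_{mj}x^{\sigma_m}.
$$

Cauchy's formula in $w$ shows that every $F\in\Lambda(z)$ equals $\sum_jb_{-j}F_j$. It also gives $\phi_j=O(r^{-j})$ on compact sets inside the image of $|u|=r$, for any $r<1$.

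Now deform the path in $C_{mj}=\ell^{-1}\int_{1/2}^1F_jx^{-\sigma_m-1}dx$ to a shallow broken line in the lower half-plane. There $|x^{-\sigma_m}|\lesssim e^{-cm|\arg x|}$, so

$$
|C_{mj}|\lesssim e^j\,m^{-\operatorname{Re}z-1}. \tag{4}
$$

Let $F$ and $\tilde F$ belong to two such spaces with the same $\kappa$. Define the symmetric bilinear form

$$
\mathcal B(F,\tilde F)=\sum_m\gamma_mb_m\tilde b_m,\qquad \gamma_m=\frac{(-2\pi i\nu)^{-\sigma_m}}{\Gamma(-\sigma_m)} .
$$

By Stirling's formula, $|\gamma_m|\asymp m^{a+1/2}$ and $|\gamma_{-m}|\asymp m^{a+1/2}e^{2\pi^2m/\ell}$ as $m\to+\infty$. Together with (4) and holomorphy in the quadrant, this is enough for absolute convergence whenever the negative coefficients of $\tilde F$ satisfy $\tilde b_{-j}=O(e^{-20j})$. We call such $\tilde F$ *test functions*. They include all the $F_j$.

Let $\mathcal K(z)$ be the set of $F\in\Lambda(z)$ with $\mathcal B(F,F_j)=0$ for all $j$.

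**Lemma 1.** The space $\mathcal K(z)$ is finite-dimensional and consists of test functions. Its elements are $\mathcal B$-orthogonal to all of $\Lambda(z)$. It is zero outside a discrete subset of $\mathcal Z$.

*Proof.* The defining equations are

$$
\gamma_{-i}b_{-i}+\sum_{j\ge0}\Big(\sum_{m\ge1}\gamma_mC_{mi}C_{mj}\Big)b_{-j}=0,\qquad i\ge0 .
$$

By (4), the inner sum is $O(e^{i+j})$ and holomorphic in $z$. Divide all but finitely many rows by $\gamma_{-i}$. Since $2\pi^2/\ell>28$, the system becomes the identity plus a compact operator on sequences with $\sup_je^{2j}|b_{-j}|<\infty$. Its solutions are $O(e^{-20j})$, so they define test functions. Orthogonality to $\Lambda(z)$ follows by expanding in the $F_j$.

By the analytic Fredholm theorem, it remains to find one $z$ with $\mathcal K(z)=0$. Take $z=\omega/4$. Then $\sigma_m=is_m$ with

$$
s_m=\frac{2\pi}\ell\Big(m-\frac14-\frac{\eta_+}2\Big),
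$$

which is negative exactly when $m\le0$. Moreover,

$$
|\gamma_m|^2=s_m^2\,\frac{1-e^{-2\pi s_m}}{2\pi s_m}.
$$

Thus $|\gamma_m|>|s_m|$ for $m\le0$, and $|\gamma_m|<s_m$ for $m\ge1$.

For any $F\in\Lambda(z)$, the function $\bar FF'$ is integrable on $(\frac12,1)$ and odd about $\frac34$. Parseval's identity then gives

$$
\sum_{m\ge1}s_m|b_m|^2=\sum_{m\le0}|s_m||b_m|^2. \tag{5}
$$

Suppose $0\ne F\in\mathcal K(z)$. Choose $\tilde F$ with $|\tilde b_m|=|b_m|$ and $\gamma_mb_m\tilde b_m\ge0$ for $m\le0$. Since $\mathcal B(F,\tilde F)=0$, Cauchy–Schwarz and (5) give

$$
\sum_{m\le0}|s_m||b_m|^2<\sum_{m\le0}\gamma_mb_m\tilde b_m=\Big|\sum_{m\ge1}\gamma_mb_m\tilde b_m\Big|\le\sum_{m\le0}|s_m||b_m|^2 .
$$

This is a contradiction. ∎

### B. Functions on the scale $1/N$

Let $\chi(y)=\int\hat\chi(p)e^{2\pi i\nu py}dp$ with $\hat\chi\in C_c^\infty(\frac12,1)$. A *limit solution* with source $\chi$ consists of $F\in\Lambda(z)$ and two entire functions $\varphi,\varphi_0$ of exponential type such that

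$$
\varphi(y)=\eta e^{2\pi i\nu y}\varphi(-y),\qquad \kappa\varphi_0(y)-\varphi_0(y/2)=e^{i\pi\nu y}\varphi(y/2)-\chi(y), \tag{6}
$$

$$
F(y)=\lim_{j\to\infty}\kappa^j\varphi_0(2^jy)\qquad(\pi/4<\arg y<\pi/2). \tag{7}
$$

We also require $|\varphi(y)|\lesssim\langle y\rangle^{a'}$ in $\mathcal S$ for some $a'>-1$.

**Lemma 2.**

(i) Let $\tilde z\in\mathcal Z$ be a corner exponent with $\operatorname{Re}\tilde z>a'$. Every test function $\tilde F\in\Lambda(\tilde z)$ satisfies
$$\kappa\ell\,\mathcal B(F,\tilde F)=-\int\hat\chi(p)\tilde F(p)\,dp .$$

(ii) Suppose $F=0$ and $\chi=0$. Then either $\varphi=\varphi_0=0$, or some integer $j\ge0$ is a corner exponent and $\varphi(y)\sim Cy^j$ in $\mathcal S$ with $C\ne0$.

*Proof.* (i) Use the Borel representation

$$
e^{i\pi\nu y}\varphi(y/2)=\oint\Theta(p)e^{2\pi i\nu py}dp .
$$

Compute $\Theta$ by Laplace integrals along the rays of $\pm\mathcal S$. This shows that $\Theta$ is holomorphic outside the square with diagonal $[\frac12,1]$, and is $O(\mathrm{dist}^{-a'-1})$ near that square.

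Multiply the second equation of (6) by $y^{-\sigma_m-1}/\Gamma(-\sigma_m)$ and integrate along $\arg y=\pi/3$ from $0$ to $y_0$. At $0$ the integral is defined by continuation in the exponent, and the factor $1/\Gamma$ removes the poles. The left side telescopes to an integral from $y_0/2$ to $y_0$. Letting $y_0\to\infty$ and using (7), we obtain

$$
\kappa\ell\,\gamma_mb_m=\oint\Theta(p)p^{\sigma_m}dp-\int\hat\chi(p)p^{\sigma_m}dp .
$$

It suffices to treat the basis elements $\tilde F$ of $\Lambda(\tilde z)$. Multiplying by $\tilde b_me^{i\theta\sigma_m}$ and summing gives

$$
\kappa\ell\sum_m\gamma_mb_m\tilde b_me^{i\theta\sigma_m}=\oint\Theta(p)\tilde F(e^{i\theta}p)\,dp-\int\hat\chi(p)\tilde F(e^{i\theta}p)\,dp .
$$

This holds first for $\theta>1$, and then for all $\theta>0$ by analyticity.

Take as contour the rhombus with vertices $\frac12$, $1$ and $\frac34\pm\frac i2$, with outward detours of size $c\theta$ at $\frac12$ and $1$. At distance $r$ from those vertices the integrand is $O((r+\theta)^{\operatorname{Re}\tilde z-a'-1})$, so we may let $\theta\to0$. Under $p\mapsto\frac32-p$, the functional $\oint\Theta\,(\cdot)\,dp$ has parity $\eta$ by (6), while $\tilde F$ has parity $-\eta$. The contour integral therefore tends to zero.

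(ii) Put $\Phi=e^{-2\pi i\nu y}\varphi_0$. Iterating (6) towards infinity, with $F=0$, bounds $\Phi$ polynomially in $\mathcal S$. Iterating it towards zero does the same in $-\mathcal S$. By Phragmén–Lindelöf, $\Phi$ is a polynomial.

Equation (6) now gives

$$
\varphi(y)=\kappa e^{2\pi i\nu y}\Phi(2y)-\Phi(y),\qquad \Phi(y)=-\eta\kappa\,\Phi(-2y).
$$

So $\Phi$ is zero or a monomial of degree $j$ with $\kappa=-\eta e^{\Pi j}$. ∎

## V. Estimates at finite $N$

Fix $\kappa_0$ with $0<|\kappa_0|<\sqrt2$, and call it *critical* if it corresponds to a point of the spiral. Let $z(\kappa)$ be the branch of the corner exponent with $a\le\operatorname{Re}z<a+\operatorname{Re}\omega$ at $\kappa_0$.

Choose $\delta>0$ and a small neighborhood of $\kappa_0$ in which $10\delta<\min(1,a+\frac12)$. We arrange that the real parts of all corner exponents differ from $a$ by more than $4\delta$. The one exception is $z$ in the critical case, for which we arrange $|\operatorname{Re}z-a|<\delta/2$. Both $z$ and $z+\omega$ then lie in $\mathcal Z$.

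Define

$$
\mu(r)=\frac{1+Nr}{1+Nr^2},\qquad \rho(r)=\Big(r+\frac1N\Big)^a\mu(r)^\delta,
$$

$$
\|f\|=\sup_{t\in\mathcal S,\ |t|\le1/2}\frac{|f(\frac12+t)|}{\rho(|t|)}+N^a\sup_{|x|\le1/N}|f(x)| .
$$

The factor $\mu$ is large precisely on the intermediate scales $1/N\ll r\ll1$.

We study $(T-\kappa)f=v$ for $f$ of parity $\eta$, with sources

$$
v=(1+\eta R)\Big[\sum_{j=1}^JE_j\,n^{-\sigma}\chi_j(nx)+E_0\,t_0^{\sigma-\delta}g\Big(\frac{x-1}{t_0}\Big)+q(x)\Big]. \tag{8}
$$

The three terms are as follows.

- The $\chi_j$ are fixed, linearly independent sources of the type in Sec. IV B.
- The $E_0$ term is present only in the critical case. Here $t_0=N^{-1/2}$ and $g(y)=y^K\int_1^2\hat g(p)e^{2\pi ipy}dp$, where $\hat g\ge0$ is a smooth bump and $K>|a|+3$ is an integer.
- The polynomial $q$ has degree at most three and vanishes at $0$ and $1$. It is allowed only when $|a|<\frac14$, and is needed only in Sec. VII. We write $|q|$ for the norm of its coefficients.

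Let $\mathcal R=(0,1)+i(0,\frac45)$ and

$$
X=n^{z-\sigma}=e^{i\pi k(z+\eta_+)} .
$$

**Proposition.** Consider solutions with $N\to\infty$, $\kappa$ convergent, $q\to0$ and $\|f\|+|E|\le1$. Along a subsequence, the functions

$$
f|_{\mathcal R},\qquad n^\sigma f(\tfrac12+y/n),\qquad n^\sigma f(y/n)
$$

converge locally uniformly to a limit solution $(F,\varphi,\varphi_0)$ with source $\lim\sum_jE_j\chi_j$. In $\mathcal S$, as $x\to0$ and $y\to\infty$,

$$
F\Big(\frac{1+x}2\Big)=\alpha x^z+O(|x|^{a+3\delta}),\qquad \varphi(y/2)=\beta y^z+O(|y|^{a-3\delta}). \tag{9}
$$

If the limit solution and its source vanish, then $\|f\|+|E|\to0$.

In the noncritical case $\alpha=\beta=0$. In the critical case $\alpha$ and $\beta$ are the limits of linear functionals $\alpha_N,\beta_N$ of $(f,E_0)$. These are holomorphic in $\kappa$, are $O(\|f\|+|E|+|q|)$ on solutions, and satisfy

$$
X\beta_N-\alpha_N=C(\kappa)\,t_0^{\sigma-z-\delta}E_0,\qquad C(\kappa)\ne0. \tag{10}
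$$

*Proof.* In Steps 1–4 we assume only $\|f\|+|E|+|q|\lesssim1$.

**Step 1: bounds near $0$, $\frac12$ and $1$.** For $t\in\mathcal S$ with $1/N\lesssim|t|\le1$, Eq. (8) gives

$$
|v(t)|+\big|v(1+t)-E_0t_0^{\sigma-\delta}g(t/t_0)\big|\lesssim\frac{|t|^a}{N|t|}+|q||t|. \tag{11}
$$

Also $v=O(N^{-a})$ within $O(1/N)$ of the origin. The equation reads

$$
\begin{aligned}
\kappa f(t)-f(t/2)&=e_N(t)f(\tfrac12+\tfrac t2)-v(t),\\
\kappa f(1+t)-f(\tfrac12+\tfrac t2)&=e_N(t)f(1+\tfrac t2)-v(1+t).
\end{aligned} \tag{12}
$$

After division by $|t|^a$, the right side of the first line is summable over dyadic scales. In the second line, $|e_N(t)|\le e^{-cN|t|}$. Induction from $|t|\le1/N$ therefore gives

$$
|f(t)|+|f(1+t)|\lesssim\rho(|t|)\qquad(t\in\mathcal S,\ |t|\le1).
$$

These bounds and parity control $f$ on all four sides of the square with diagonal $[\frac12,1]$. Apply the maximum principle there to $e^{-7Nt}f(\frac12+t)$, and use parity again. We get

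$$
|f(\tfrac12+t)|\lesssim N^{-a}e^{CN|t|}\qquad(|t|\le\tfrac14). \tag{13}
$$

**Step 2: a contraction in Fourier space.** Put

$$
A_j(\zeta)=\int_0^{1/2}f(\tfrac j2+x)e^{-2\pi i\zeta x}dx\quad(j=0,1),\qquad A=A_0+e^{-i\pi\zeta}A_1,
$$

and $V(\zeta)=\int_0^1ve^{-2\pi i\zeta x}dx$. Parity and the equation become

$$
A_0(\zeta)=\eta e^{-i\pi\zeta}A_1(N-\zeta),\qquad A_0(\zeta)=\tfrac\kappa2A(\zeta/2)+\tfrac12V(\zeta/2)-A_1(\zeta-N). \tag{14}
$$

For $\operatorname{Im}\zeta\le0$ and $|\zeta-N|\ge N/10$ we have

$$
|V(\zeta)|\lesssim N^{-1-a}+\langle\zeta\rangle^{-1-a+\delta}\langle\operatorname{Im}\zeta\rangle^{-1/2}. \tag{15}
$$

For the $\chi_j$ this is an $L^1$ bound. For $q$ we integrate by parts twice. For $g$ we integrate by parts $K$ times, noting that $g((x-1)/t_0)$ is negligible away from $x=1$.

Let $d(\zeta)=|\operatorname{Im}\zeta|+|\operatorname{Re}\zeta-N/2|-N/2$. For $\operatorname{Re}\zeta\le N/2$, move the path defining $A_j$ to the two upper sides of the square that has it as diagonal. For $\operatorname{Re}\zeta>N/2$, use parity. Step 1 gives

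$$
|A_j(\zeta)|\,e^{-\pi\max(\operatorname{Im}\zeta,0)}\lesssim
\begin{cases}\langle d\rangle^{-1-a+\delta},&-2\le d\le3N,\\ N^{-a}/d,&d\ge N/10.\end{cases} \tag{16}
$$

Set $s=a+\frac12-2\delta$. Let $\|\cdot\|_*$ be the $L^2(0,N)$ norm with weight $(\xi(N-\xi)/N)^{2s}$.

The cross term in $\|A\|_*^2$ is the weighted integral of $\overline{A_0(\bar\zeta)}\,e^{-i\pi\zeta}A_1(\zeta)$. Move it to the path $0\to-iN\to N-iN\to N$. By (16) it is $O(1)$, because $-2-2a+2\delta+2s<-1$. Since $\|A_0\|_*=\|A_1\|_*$,

$$
\|A\|_*^2=2\|A_0\|_*^2+O(1).
$$

On the other hand, the weight at $2\xi$ is at most $2^{2s}$ times the weight at $\xi$, and $|A|$ is symmetric about $N/2$. Since $|\kappa|2^{s-1/2}=2^{-2\delta}$, Eqs. (14)–(16) give

$$
\sqrt2\,\|A_0\|_*\le2^{-2\delta}\|A\|_*+O(1).
$$

Hence $\|A_j\|_*\lesssim1$. With (16) and Plancherel's theorem, also $\|f\|_{L^2(0,1)}\lesssim1$.

**Step 3: frequencies near $N/2$.** Convolve the preceding bounds with the transform of a smooth cutoff equal to one on $[0,1]$, or on $[\frac12,1]$ and supported in $x>\frac14$. For $0\le\operatorname{Re}\zeta\le0.9N$ this gives

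$$
\begin{aligned}
|A(\zeta)|&\lesssim\langle\operatorname{Re}\zeta\rangle^{-s}&&(|\operatorname{Im}\zeta|\le1),\\
|e^{-i\pi\zeta}A_1(\zeta)|&\lesssim\langle\operatorname{Re}\zeta\rangle^{-s}e^{c\operatorname{Im}\zeta}&&(\operatorname{Im}\zeta\le0).
\end{aligned}
$$

Let $0.1N\le\operatorname{Re}\zeta\le0.9N$ and $-N\le\operatorname{Im}\zeta\le0$. Equation (14) expresses $A(\zeta)$ through $A(\zeta/2)$. Iterate it $j_0$ times, where $2^{j_0}\asymp\langle\operatorname{Im}\zeta\rangle$:

$$
\begin{aligned}
|A(\zeta)|&\lesssim\sum_{j\le j_0}2^{-j(1+a)}\Big[N^{-1-a}+(2^{-j}N)^{-s}e^{-c2^{j_0-j}}+(2^{-j}N)^{-1-a+\delta}2^{(j-j_0)/2}\Big]\\
&\lesssim N^{-s}\langle\operatorname{Im}\zeta\rangle^{-1/2-2\delta}.
\end{aligned} \tag{17}
$$

Now introduce the Cauchy integral

$$
\mathcal E(x)=\frac1{2\pi i}\int_0^1\frac{e_N(-x')\,Tf(x')}{x'-x}\,dx' .
$$

For $x\in\pm\mathcal S$ it equals $\int_0^{\pm\infty}(\kappa A+V)(N/2+\xi)\,e^{2\pi i\xi x}d\xi$. Rotate the path to the direction $\pm2-i$. Equations (15)–(17) cover the whole ray and give

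$$
|\mathcal E(x)|\lesssim|x|^a\big[(N|x|)^{-s}+(N|x|)^{-1-a}\big]\qquad(x\in\pm\mathcal S,\ |x|\le1). \tag{18}
$$

**Step 4: the corner.** By parity, $e_N(-x)Tf(x)=f(\frac{1+x}2)+\eta f(1-\frac x2)$. Therefore

$$
h(x)=\begin{cases}f(\frac{1+x}2)-\mathcal E(x),&\operatorname{Im}x>0,\\ -\eta f(1-\frac x2)-\mathcal E(x),&\operatorname{Im}x<0\end{cases}
$$

is holomorphic across $(0,1)$, and $h(1-x)=-\eta h(x)$.

On the square with diagonal $[0,1]$, apply the maximum principle to $h(x)/[m(x)m(1-x)]$, where

$$
m(x)=N^\delta\Big(x+\frac1N\Big)^{a+\delta}(1+\sqrt Nx)^{-2\delta}\Big(1+\frac1{Nx}\Big).
$$

The quotient is bounded on the sides by Step 1 and (18). At the vertices, $h$ has only logarithmic singularities. We conclude that $|h(x)|\lesssim\rho(|x|)$ for $|\arg x|\le3\pi/4$ and $1/N\le|x|\le\frac12$.

Write $x=e^\tau$ and $U(\tau)=x^{-z}h(x)$. For $x\in-\mathcal S$, use the second line of (12) with $t=-x/2=e^{\tau+\Pi}$. Together with (11) and (18), it gives

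$$
U(\tau)-U(\tau+\Pi)=E_0r_0(\tau)+r_1(\tau), \tag{19}
$$

where

$$
r_0=\eta\kappa^{-1}t_0^{\sigma-\delta}x^{-z}g\Big(\frac{-x}{2t_0}\Big),\qquad |r_1|\lesssim|x|^{a-\operatorname{Re}z}\mu(|x|)^{-3\delta}.
$$

Thus $U$ is nearly periodic. Its mean $\mathcal A(\tau)=\Pi^{-1}\int_\tau^{\tau+\Pi}U$ satisfies

$$
\mathcal A'=-(E_0r_0+r_1)/\Pi. \tag{20}
$$

Apply Cauchy's formula with the $\Pi$-periodic kernel $\omega/(1-e^{\omega(\tau-\tau')})$ on a parallelogram. Its long sides differ by $\Pi$, and its ends lie at $|x|\asymp1/N$ and $|x|\asymp1$. The long sides cancel up to (19).

The kernel differs from a step of height $\omega$ by $O(e^{-\operatorname{Re}\omega\,|\operatorname{Re}(\tau-\tau')|})$, and the step contributes $\mathcal A$ at the scale of $\tau$. Since $|a-\operatorname{Re}z|+3\delta<\operatorname{Re}\omega$,

$$
|U-\mathcal A|\lesssim|x|^{a-\operatorname{Re}z}\mu^{-3\delta}+|E_0|\,t_0^{a-\operatorname{Re}z-\delta}\min\Big(\frac{|x|}{t_0},\frac{t_0}{|x|}\Big). \tag{21}
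$$

Varying the height of the parallelogram and using (19) extends this to all $|\arg x|\le3\pi/4$.

In the noncritical case $\operatorname{Re}z>a+4\delta$. Integrating (20) from the end $|x|\asymp1$ gives $|h|\lesssim|x|^a\mu^{-3\delta}$.

In the critical case put $\tau_0=\ln t_0-i\pi/2$ and define

$$
X\beta_N=\mathcal A(\tau_0)+\frac{E_0}\Pi\int_{-\infty}^{\tau_0}r_0,\qquad \alpha_N=\mathcal A(\tau_0)-\frac{E_0}\Pi\int_{\tau_0}^\infty r_0,
$$

with horizontal paths. Subtracting gives (10). The constant $C(\kappa)$ is a nonzero multiple of $\int_0^\infty g(iy)y^{-z-1}dy$. This integral is nonzero for real $z$ because $\hat g\ge0$, and hence nonzero near $\kappa_0$.

Integrating (20) from $\tau_0$ to the two ends shows that $\alpha_N,\beta_N=O(1)$. Then (10) gives $|E_0|\lesssim t_0^{\delta/2}$. From (20) and (21),

$$
h(x)=\begin{cases}\alpha_Nx^z,&|x|\ge t_0\\ X\beta_Nx^z,&|x|<t_0\end{cases}\ +\ O\Big(|x|^a\big[\mu^{-3\delta}+\mu^{\delta/2}(t_0\mu)^{1/2}\big]\Big). \tag{22}
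$$

In both cases we have improved the initial bound to

$$
|f(\tfrac12+t)|\lesssim\rho(|t|)\,\mu(|t|)^{-\delta/2}\qquad(t\in\mathcal S,\ |t|\le\tfrac12). \tag{23}
$$

**Step 5: the limit.** Step 1 controls $f$ on three sides of $\mathcal R$, and Step 2 controls it on the base. By Cauchy's formula and Montel's theorem, $f\to F$ on $\mathcal R$ along a subsequence. The equation gives $F(x/2)=\kappa F(x)$, which extends $F$ to the quadrant.

By (18), the limit of $h$ continues $F(\frac{1+x}2)$ across $(0,1)$ with the required symmetry. Step 4 gives the first relation in (9), so $F/F_*$ has a removable singularity at the corner. Hence $F\in\Lambda(z)$.

Equations (12) and (13) give the limits $\varphi,\varphi_0$ and the relations (6). Equation (7) follows from the summability noted in Step 1 and from $q\to0$. The second relation in (9) follows from Step 4.

Finally, suppose all the limits vanish. Then $E\to0$, and the contribution to $\|f\|$ from any region where $\mu$ is bounded tends to zero. By (23), the contribution from large $\mu$ is uniformly small. Thus $\|f\|\to0$. ∎

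## VI. Quantization along the spirals

We now prove Theorem 1. Let $\mathcal K=\mathcal K(z(\kappa_0))$ and $J=\dim\mathcal K$. Choose the $\chi_j$ so that the functionals $F\mapsto\int\hat\chi_jF$ form a basis of the dual of $\mathcal K$. Choose points $x_1,\dots,x_J\in\mathcal R$ at which no nonzero element of $\mathcal K$ vanishes simultaneously.

For large $N$ and $\kappa$ close enough to $\kappa_0$, all solutions satisfy

$$
\|f\|+|E|\lesssim\sum_j|f(x_j)|+|\beta_N|+|q|, \tag{24}
$$

where $\beta_N$ is omitted in the noncritical case.

Indeed, if (24) failed, the Proposition would give a nonzero limit at $\kappa_0$ with $F(x_j)=0$ and $\beta=0$. By (9) we may take $a'=a-3\delta<\operatorname{Re}z$. Lemma 2(i), tested on $\mathcal K$, shows that the source vanishes. The same lemma then gives $F\in\mathcal K$, so $F=0$. An integer corner exponent $j$ has $a=j$, which is incompatible with growth $y^j$ of $\varphi$. Lemma 2(ii) therefore gives $\varphi=\varphi_0=0$, a contradiction.

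Take $q=0$ and consider the bordered operator

$$
(f,E)\longmapsto\big((T-\kappa)f-v,\ f(x_1),\dots,f(x_J),\ \beta_N\big).
$$

It is Fredholm of index zero and holomorphic in $\kappa$. By (24) it is invertible. Solving $(T-\kappa)f=v$ with prescribed *data* $(f(x_j),\beta_N)$ thus defines a square matrix that sends the data to $E$. By the Schur complement formula [13], the zeros of its determinant are the eigenvalues of $T$ of parity $\eta$, with multiplicity.

By (10), we may replace the row $E_0$ by $X\beta_N-\alpha_N$. The determinant becomes

$$
\mathcal D_N=Q_N\quad\text{(noncritical)},\qquad \mathcal D_N=XQ_N-P_N\quad\text{(critical)}. \tag{25}
$$

Here $Q_N$ is the determinant of the rows $E_1,\dots,E_J$ and, in the critical case, $\beta_N$. The determinant $P_N$ has $\alpha_N$ in place of $\beta_N$. Both are holomorphic and, by (24), uniformly bounded. Along a subsequence they converge to functions $Q$ and $P$.

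Neither limit vanishes identically.

- If $Q(\kappa)=0$, there is a source-free limit solution with $\beta=0$ and $F\ne0$. By Lemma 2(i), $\mathcal K(z)\ne0$.
- If $P(\kappa)=0$, there is a nonzero source-free limit solution with $\alpha=0$. Then $F\in\Lambda(z+\omega)$. Lemma 2(i) with $a'=a+\delta$ gives $F\in\mathcal K(z+\omega)$. By Lemma 2(ii), $F\ne0$ unless $z$ is an integer.

By Lemma 1, each of these can occur only on a discrete set.

Near a noncritical point, Hurwitz's theorem now bounds the number of eigenvalues. Near a critical point, $|X|=e^{-\pi k\operatorname{Im}z}$, so almost everywhere

$$
\frac1k\ln|\mathcal D_N|\longrightarrow\pi\max(0,-\operatorname{Im}z).
$$

These functions are subharmonic and uniformly bounded above, so they also converge in $L^1_{\rm loc}$ [16]. Taking Laplacians, the zero-counting measure divided by $k$ tends to $\frac12\,dz$ on the real $z$ axis. A finite covering completes the proof of Theorem 1. ∎

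Equation (25) also gives a quantization rule. Away from the zeros of $PQ$, the eigenvalues satisfy

$$
e^{i\pi k(z+\eta_+)}=P/Q+o(1).
$$

They therefore lie within $O(1/\log N)$ of the spiral.

## VII. Absolute counts

Theorem 1 counts the eigenvalues between two circles. To obtain Theorem 2 we need the total outside one circle. An exact identity provides it at $|\kappa|=1$.

### A. An indefinite quadratic form

Let $D=(2\pi i)^{-1}d/dx$ and $\psi=f/e_N$. Define

$$
H(f)=\operatorname{Re}\int_0^1\overline{Df}\,(N-D)f\,dx=\frac1{4\pi^2}\int_0^1\big(\pi^2N^2|\psi|^2-|\psi'|^2\big)dx .
$$

Write the two terms of (1) as $Tf=f_0+f_1$, and put $\mathcal Lf=Df_0+(N-D)f_1$. Changing variables on each half of $[0,1]$ gives

$$
H(f)=\operatorname{Re}\int_0^1\Big[\overline{Df_0}\,(N-2D)f_0+\overline{(2D-N)f_1}\,(N-D)f_1\Big]dx .
$$

Subtract this from $H(Tf)$. The remaining integrand is $|\mathcal Lf|^2+N\operatorname{Re}(\overline{Df_1}\,f_0-\bar f_1Df_0)$, whose last term is a derivative. For $f$ of parity $\eta$ we obtain

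$$
H(Tf)-H(f)=\|\mathcal Lf\|_{L^2(0,1)}^2-\eta_+\frac N\pi\operatorname{Im}\big[\overline{f(0)}\,Tf(0)\big]. \tag{26}
$$

Let $v_\eta=1+\eta e_N^2$. We need the following fact:

$$
(T-\kappa)f\in\mathbb Cv_\eta,\quad \kappa\ne0,\quad \mathcal Lf=0\quad\Longrightarrow\quad f\in\mathbb Cv_\eta. \tag{27}
$$

Iterating the equation shows that $f$ is entire and polynomially bounded in the closed upper half-plane. By parity, its frequencies lie in $[0,N]$. Those of $f_0$ and $f_1$ lie in $[0,N/2]$ and $[N/2,N]$. So $\mathcal Lf=0$ confines the frequencies of $Df_0$ to the point $N/2$. Thus $f$ is a constant plus $e_N^2$ times a polynomial, and parity gives (27).

Let $\mathcal X_\eta$ be the space of functions of parity $\eta$ with $f(0)=0$. On it the boundary term in (26) vanishes. We define an auxiliary operator $T'$ in each class.

*Odd parity.* Here $Tf(0)=f(0)$ and $Tv_-=v_-$. Also $\mathcal Lv_-=0$, and $v_-$ is $H$-orthogonal to $\mathcal X_-$. Let $T'$ be the operator induced on $\mathcal X_-/\mathbb Cv_-$. Its spectrum is that of $T$ with the eigenvalue $1$ removed twice.

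*Even parity.* The function $v_+$ is $H$-orthogonal to all functions. Let $T'f=Tf-\frac12Tf(0)\,v_+$. This maps even functions into $\mathcal X_+$, and we restrict it to that space.

In both cases

$$
H(T'f)-H(f)=\|\mathcal Lf\|^2 .
$$

By (27), no eigenvector with nonzero eigenvalue lies in $\ker\mathcal L$. So $T'$ has no spectrum on $|\kappa|=1$.

On the spectral subspace for $|\kappa|<1$,

$$
H(f)=-\sum_{j\ge0}\|\mathcal LT'^{\,j}f\|^2\le0 .
$$

On the finite-dimensional subspace for $|\kappa|>1$,

$$
H(f)=\sum_{j\ge1}\|\mathcal LT'^{-j}f\|^2 .
$$

The latter is positive definite, since its null space is invariant and lies in $\ker\mathcal L$.

The number of eigenvalues of $T'$ outside the circle therefore equals the number of positive squares of $H$. These correspond to $\psi=\sin\pi jx$ with $1\le j<N$, where $j$ is even for $\eta=-1$ and odd for $\eta=+1$. There are $N/2-1$ and $N/2$ of them, respectively. This proves Theorem 3. With Theorem 1, it also proves Theorem 2 for odd parity.

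### B. The excess in the even class

It remains to compare $T'$ with $T$ for $\eta=+1$. Let $f=(T-\kappa)^{-1}v_+$, and define $G(\kappa)$ by

$$
f(0)=\frac{2\kappa}{1-\kappa^2}\,(1+G).
$$

Since $T-T'$ has rank one,

$$
\frac{\det(1-T'/\kappa)}{\det(1-T/\kappa)}=-\frac\kappa2f(0)=\frac{\kappa^2}{\kappa^2-1}\,(1+G). \tag{28}
$$

On $|\kappa|=1$ we have $H(Tf)=H(f)$ and $2\kappa/(1-\kappa^2)=i/\operatorname{Im}\kappa$. Equation (26) becomes

$$
\|\mathcal Lf\|^2=\frac N\pi\,\frac{|G|^2-1}{\operatorname{Im}\kappa}.
$$

The left side is positive by (27), because $Tv_+=v_++2e_N$. Hence $|G|<1$ on the open lower semicircle and $|G|>1$ on the open upper one.

By Theorem 1, the function (28) has only $o(k)$ poles on the circle, and we indent the contour outwards around them. Up to $o(k)$, the change in the argument of (28) around the circle is then the change in $\arg G$ along the upper semicircle.

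To evaluate this change, let $p$ be the cubic polynomial, odd about $\frac34$, with

$$
p(0)=\frac1{1-\kappa},\qquad p(1)=-\frac1{1+\kappa}.
$$

Put $q(x)=(1-\kappa^2)[p(x/2)-\kappa p(x)-1]$. This is polynomial in $\kappa$ and vanishes at $x=0,1$. Substitution in (1) gives

$$
(T-\kappa)(1+R)p=v_++\frac{(1+R)q}{1-\kappa^2},\qquad (1+R)p\,(0)=\frac{2\kappa}{1-\kappa^2}.
$$

Therefore

$$
G=-\frac1{2\kappa}\big[(T-\kappa)^{-1}(1+R)q\big](0).
$$

The source here is of the form (8). Solve the bordered problem with this $q$ near any point of the circle. By (24), the quantities $E_j$, $\alpha_N$, $\beta_N$ and $\kappa^{-k}f(0)$ are affine in the data, with bounded holomorphic coefficients. Imposing $E=0$ and using Cramer's rule gives

$$
G=\kappa^kZ_N/\mathcal D_N,
$$

where $Z_N$ is holomorphic.

Both $Z_N$ and $\mathcal D_N$ are $O(1)$ near noncritical points. The only critical point on the circle is $\kappa=-1$, and within distance $r$ of it both are $O(e^{Crk})$. Every arc of the upper semicircle contains a point where $|\mathcal D_N|\gtrsim1$, by (25). At that point $|Z_N|\ge|\mathcal D_N|$, since $|G|>1$.

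We now use a standard consequence of Jensen's formula and the Borel–Carathéodory inequality. Suppose a holomorphic function is bounded by $e^B$ on a disc of radius $4r$, and is at least $e^{-B}$ in modulus somewhere in the concentric disc of radius $r$. Then its argument varies by $O(B)$ along a circular arc in the smaller disc.

Thus $\arg(Z_N/\mathcal D_N)$ varies by $O(rk)+O_r(1)$ along the upper semicircle, for every small $r>0$. This is $o(k)$, whereas $\arg\kappa^k$ increases by $\pi k$. The winding number of (28) is therefore $k/2+o(k)$.

Since (28) tends to one at infinity, this winding number is the number of its poles minus the number of its zeros outside the circle. So $W_+$ has

$$
\frac N2+\frac k2+o(k)
$$

eigenvalues with $|\lambda|>2^{-1/2}$. Adding the $\frac k2(y-\frac12)+o(k)$ given by Theorem 1 completes the proof of Theorem 2. ∎

## VIII. Conclusions

We have identified the spirals seen numerically in Refs. [4,5]. They start at $\pm i$ and make half a turn each time the modulus is halved. Together they carry asymptotically $\log_2N$ eigenvalues per halving. The observation that about $N$ eigenvalues are large becomes the two-term law $N+y\log_2N$. Within this count the even class exceeds the odd one by $\frac12\log_2N+o(\log N)$, although the two quantum parity subspaces have the same dimension.

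The asymptotic results concern fixed circles inside the unit disc. They do not describe the fine structure of the almost unitary band. In particular, they do not decide the $N^{-1/2}$ law reported for the largest eigenvalue [3,4].
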